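# The Strong Core of Concurrent Games: A Short Proof of Non-Emptiness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *cooperative rational verification*, one studies the behaviours of a multi-agent system that no coalition of agents wants to abandon. The *strong core* formalises this idea for agents who punish a deviation only if they lose nothing by doing so. Gutierrez, Kowara, Kraus, Steeples and Wooldridge proved, by a long case analysis, that every concurrent game with LTL goals and at most three players has a non-empty strong core. We give a three-step proof of a stronger statement: in such a game, every sequence of strong beneficial deviations terminates. We also replace their computer-generated four-player counterexample by matching pennies with two spectators, and we give short proofs of their non-emptiness and complexity theorems for the ordinary core.

**Keywords:** Concurrent games; Cooperative games; Strong core; Rational verification

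## 1. Introduction

Software agents that act for different users will often have conflicting goals. To predict what a system of such agents will do, we must therefore ask which of its possible behaviours the agents would actually choose. *Rational verification* addresses this question by treating the system as a game and checking temporal properties of its stable outcomes [12].

Which outcomes are stable depends on whether agents can form coalitions. Gutierrez, Kowara, Kraus, Steeples and Wooldridge [6], extending [7], studied two solution concepts for agents who can. In the *core*, a coalition deviates only if it succeeds against every response. In the *strong core*, it disregards responses that would harm one of the responders. Deviating is then easier, and it is no longer clear that a stable outcome exists.

Our target is the main existence theorem of [6, Section 3.4]: **every two-player or three-player LTL game has a non-empty strong core.** Among the results on LTL games in [6], this is the one with a long proof. Two players are treated separately, and three players occupy an appendix of five lemmas with nested case distinctions on the sets of winners. We know of no shorter proof in the literature.

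We avoid these cases by considering only the long-run behaviour of a sequence of deviations. In an infinite sequence, players must move one at a time, and only a player's first move can start from a profile with two winners. Eventually, then, every profile has a single winner, and the closest repetition of a winner gives a contradiction. The proof uses nothing beyond the definitions, and it treats one, two and three players together.

**Structure of the paper.** We proceed as follows:

- Section 2 fixes the model.
- Sections 3.1 and 3.2 briefly reprove the principal results of [6] on the ordinary core.
- Section 3.3, which is independent of those results, proves the main theorem and shows that it fails for four players.
- Section 4 compares our arguments with earlier work.

## 2. Preliminaries

### 2.1. Games

A **concurrent game structure** $M$ [1] has a finite set of players $\mathrm{Ag}=\{1,\dots,n\}$, a finite set of states $\mathrm{St}$, and an initial state $s^0$. At each state, each player has a finite non-empty set of available actions, and a transition function maps the state and the chosen actions to the next state. A **run** is an infinite sequence of states that starts at $s^0$ and follows these transitions.

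A **strategy** for a player maps each non-empty finite sequence of states to an action available to that player at its last state. A **strategy profile** $\sigma=(\sigma_1,\dots,\sigma_n)$ induces a unique run $\rho(\sigma)$, and every run is induced by some profile.

A **coalition** is a non-empty set $C\subseteq\mathrm{Ag}$. We write $\sigma_C$ for the strategies of its members and $\sigma_{-C}$ for those of the other players.

### 2.2. LTL Games

Label each state with a set of atomic propositions, so that formulae of Linear Temporal Logic (LTL) [10] can be evaluated on runs. We write $\top$ for truth and $\mathbf X$ for "at the next state". An **LTL game** $G$ consists of a labelled structure and an LTL goal $\gamma_i$ for each player $i$. The **winners** of a profile $\sigma$ are

$$W(\sigma)=\{i\in\mathrm{Ag} : \rho(\sigma)\models\gamma_i\},$$

and the other players are its **losers**. Players prefer winning to losing and are otherwise indifferent.

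## 3. Cooperative Rational Verification

The solution concepts and decision problems in this section are those of [6].

### 3.1. Defining the Core

A coalition $C$ is **fulfilled** if it has a joint strategy $\tau_C$ such that $C\subseteq W(\pi)$ for every profile $\pi$ with $\pi_C=\tau_C$. Such a $\tau_C$ is a **beneficial deviation** from $\sigma$ if all members of $C$ lose in $\sigma$. The **core** consists of the profiles that admit no beneficial deviation. In other words,

$$\sigma \text{ is in the core}\iff W(\sigma)\text{ meets every fulfilled coalition.}\tag{1}$$

**Theorem 1.** *Every LTL game has a non-empty core.*

*Proof.* If no coalition is fulfilled, every profile is in the core. Otherwise, take an inclusion-maximal fulfilled coalition $C$, and a profile $\sigma$ in which $C$ plays a joint strategy witnessing this. The union of two disjoint fulfilled coalitions is fulfilled, since both can play their witnesses at once. By maximality, every fulfilled coalition therefore meets $C$. As $C\subseteq W(\sigma)$, the profile $\sigma$ is in the core by (1). ∎

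### 3.2. Decision Problems

The two basic verification problems are as follows.

> **E-Core / A-Core**
> *Given:* Game $G$, LTL formula $\varphi$.
> *Question:* Does $\rho(\sigma)\models\varphi$ hold for some / every $\sigma$ in the core of $G$?

We use two classical results. In both, the input includes a labelled structure and an LTL formula $\psi$.

- **(F1)** Deciding whether some run satisfies $\psi$ is PSPACE-complete, even for one-player structures [11].
- **(F2)** Deciding whether a given coalition $C$ has a joint strategy that enforces $\psi$ against all strategies of the other players is in 2EXPTIME. It is 2EXPTIME-hard even for two players and $C=\{1\}$ [1, 2].

**Theorem 2.** *With one player, E-Core and A-Core are PSPACE-complete. With two or more players, they are 2EXPTIME-complete.*

*Proof.* A-Core for $\varphi$ is the complement of E-Core for $\neg\varphi$, and both complexity classes are closed under complement. So it suffices to prove membership for E-Core and hardness for A-Core.

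For membership, list the fulfilled coalitions using (F2). By (1), the answer is positive exactly when, for some $X\subseteq\mathrm{Ag}$ that meets all of them, some run satisfies $\varphi\wedge\bigwedge_{i\in X}\gamma_i$. This takes at most $2^n$ calls to each of (F1) and (F2), on inputs of polynomial size, which gives 2EXPTIME. With one player, $\{1\}$ is fulfilled exactly when some run satisfies $\gamma_1$, so three calls to (F1) suffice.

For hardness, given a labelled structure and $\psi$, put $\gamma_1=\psi$ and $\gamma_i=\top$ for $i\ne1$. If $\{1\}$ is fulfilled, every profile in the core satisfies $\psi$, by (1). If it is not, some profile violates $\psi$. Player 1 is the only loser of that profile, so it lies in the core, again by (1). Thus A-Core holds for $\psi$ exactly when player 1 can enforce $\psi$. Apply (F1) for one player and (F2) for two. Further players can be added by giving each a single action. ∎

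### 3.3. Credible Threats: The Strong Core

Now suppose that a response to a deviation is credible only if all the original winners still win after it. For profiles $\sigma,\tau$ and a coalition $C$, write $\sigma\xrightarrow{C}\tau$ if $\tau_{-C}=\sigma_{-C}$ and the following conditions hold:

- **(D1)** $C\cap W(\sigma)=\emptyset$.
- **(D2)** $C\subseteq W(\tau)$.
- **(D3)** For every profile $\pi$ with $\pi_C=\tau_C$, if $W(\sigma)\subseteq W(\pi)$, then $C\subseteq W(\pi)$.

In this case $\tau_C$ is a **strong beneficial deviation** from $\sigma$. The **strong core** consists of the profiles that admit no such deviation.

We can now prove the main theorem.

**Theorem 3.** *In an LTL game with at most three players, there is no infinite sequence*

$$\sigma^0\xrightarrow{C_0}\sigma^1\xrightarrow{C_1}\sigma^2\xrightarrow{C_2}\cdots.$$

*Consequently, the strong core is non-empty, and it is reached from any profile by making strong beneficial deviations in any order.*

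*Proof.* Suppose there is such a sequence. Write $W_t=W(\sigma^t)$, and say that the members of $C_t$ *move* at time $t$. By (D1), no $W_t$ equals $\mathrm{Ag}$. By (D2), $W_t\neq\emptyset$ for $t\ge1$, so after discarding the first term we may assume that no $W_t$ is empty.

The guarantee (D3) remains in force until one of the deviators moves again. That is, for $t<u$:

> $(*)$ If no member of $C_t$ moves strictly between times $t$ and $u$, and $W_t\subseteq W_u$, then $C_t\subseteq W_u$.

*Step 1: players move one at a time.* Suppose $|C_t|\ge2$. Since $W_t$ is non-empty and disjoint from $C_t$, there are three players $a,b,c$ with $W_t=\{a\}$ and $C_t=\{b,c\}$. Both $b$ and $c$ win at time $t+1$, so $C_{t+1}=\{a\}$, and hence $a\in W_{t+2}$. By $(*)$, also $b,c\in W_{t+2}$. This contradicts $W_{t+2}\ne\mathrm{Ag}$.

*Step 2: eventually there is only one winner.* Suppose $|W_u|\ge2$. Then there is a single loser $c$ at time $u$, and $C_u=\{c\}$. We claim that this is the first move of $c$. Otherwise, let $t$ be the time of its previous move. Then $C_t=\{c\}$ by Step 1, and

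$$W_t\subseteq\mathrm{Ag}\setminus\{c\}=W_u.$$

So $(*)$ gives $c\in W_u$, which is false. There are at most three first moves, so after discarding finitely many terms we may write $W_t=\{w_t\}$ for all $t$. By (D2), $C_t=\{w_{t+1}\}$.

*Step 3: take the closest repetition.* Choose $t<u$ with $w_t=w_u$ and $u-t$ as small as possible. By minimality, the players $w_{t+1},\dots,w_u$ are distinct. These are precisely the players who move at times $t,\dots,u-1$. Hence the player who moves at time $t$ does not move again before time $u$. Since $W_t=W_u$, property $(*)$ gives $C_t\subseteq W_u=W_t$, contradicting (D1).

Thus no infinite sequence exists. A sequence that cannot be extended ends, by definition, in the strong core. ∎

The proof never uses the game structure or the form of the goals. It therefore applies to arbitrary non-empty strategy sets and any assignment of winners to profiles. In particular, it remains valid when players are restricted to finite-state or memoryless strategies.

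Three players cannot be replaced by four. This was shown in [6] by a game found through exhaustive search, but a familiar game suffices.

**Example 1 (Matching pennies with two spectators).** At the initial state, players 1 and 2 each choose $H$ or $T$, and the game moves to one of four sink states recording the two choices. Players 3 and 4 have a single action. Let $p$ label the sinks where the choices agree, and let $q$ label those where player 1 chose $H$. The goals are

$$\gamma_1=\mathbf X p,\qquad \gamma_2=\mathbf X\neg p,\qquad \gamma_3=\mathbf X q,\qquad \gamma_4=\mathbf X\neg q,$$

so the winners are as follows.

| | 2 plays $H$ | 2 plays $T$ |
|---|---|---|
| **1 plays $H$** | $\{1,3\}$ | $\{2,3\}$ |
| **1 plays $T$** | $\{2,4\}$ | $\{1,4\}$ |

In any profile $\sigma$, one of players 1 and 2 loses, and would win by switching its choice. This gives (D1) and (D2). After the switch, no response can lead back to the original sink. Since none of the four sets in the table contains another, no response keeps all of $W(\sigma)$ winning, and so (D3) holds. Hence the strong core is empty.

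Adding players with a single action and goal $\top$ gives a game with an empty strong core for every $n\ge4$.

## 4. Discussion and Related Work

### 4.1. Stability in cooperative games

The core used here follows the worst-case notion of coalitional power studied by Aumann [3]. Fulfilled coalitions correspond to the *efficient coalitions* that Bonzon, Lagasquie-Schiex and Lang [4] studied in Boolean games. The maximal-coalition argument in Theorem 1 is standard, and we claim no novelty for it. The termination statement in Theorem 3 is a finite improvement property in the sense of Monderer and Shapley [8], for improvements restricted by (D3).

### 4.2. Cooperative rational verification

The closest earlier work is [6], where Theorems 1 and 2 and the non-emptiness assertion of Theorem 3 appear. For Theorem 2 our saving is small. We rely on essentially the same classical complexity results, but dispense with the ATL\* encoding and obtain both lower bounds from one reduction.

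The substantial simplification is in Theorem 3. The idea of following successive deviations until a later profile punishes an earlier one comes from [6], where it is applied case by case. Our contribution is to pass to the tail of an infinite sequence. There, the first-move observation removes all profiles with two winners at once, and the closest repetition deals with the rest.

Later work has characterised the core of mean-payoff games [5] and examined how far it can be expressed in quantitative extensions of ATL\* [9]. Our arguments use the division of players into winners and losers, and do not address that setting.
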